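\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\title{Finite and infinite weighted cone-volume measures of pseudo-cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\Sn}{{\mathbb S}^{n-1}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\MA}{\mathcal{M}}
\newcommand{\D}{{\rm d}}
\newcommand{\vv}{\mathfrak{v}}
\newcommand{\oh}{\overline h}
\newcommand{\oV}{\overline V{}}
\newcommand{\oO}{\overline\Omega}
\newcommand{\inn}{{\rm int}\,}
\newcommand{\capq}{{\rm cap}_q}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}
\maketitle

\begin{abstract}
Let $C\subset\R^n$ be a pointed closed convex cone with interior points, carrying a weight that is homogeneous of degree $-q$. For $n-1<q<n$, Schneider proved that the weighted cone-volume measures of $C$-pseudo-cones are precisely the finite measures. We give necessary and sufficient conditions for every $q<n$. In Schneider's range we also determine all solutions. For $q=n-1$ the condition is a capacity inequality, and for $q<n-1$ it is the finiteness of a nonlinear potential. The case $q=0$ characterizes, in every dimension and without a finiteness assumption, the ordinary cone-volume measures and the surface area measures of pseudo-cones.
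\end{abstract}

\section{Introduction}\label{sec1}

A Minkowski type problem asks which measures on the unit sphere arise from a convex set by a given construction. For convex bodies, the best known instances concern the surface area measure (see \cite[Sect.~8.2]{Sch14}) and the cone-volume measure \cite{BLYZ13}. For unbounded convex sets these measures may be infinite, and one has to decide how much mass can accumulate at the boundary of the spherical image.

Let $C\subset\R^n$, $n\ge2$, be a pointed closed convex cone with interior points, and let $C^\circ=\{x:\langle x,y\rangle\le0\ \forall y\in C\}$. We write $\Omega_C=\Sn\cap\inn C$ and $\Omega=\Sn\cap\inn C^\circ$, and we fix $\vv\in\Omega_C$ with $-\vv\in\Omega$. A $C$-pseudo-cone is a closed convex set $K\subset C$ with recession cone $C$ that does not contain the origin $o$. These sets form the class $ps(C)$. With the Gauss map $\nu_K$, the surface area measure of $K$ is $S_{n-1}(K,\omega)=\Ha^{n-1}(\nu_K^{-1}(\omega))$, for Borel sets $\omega\subset\Omega$.

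Let $q<n$, and let $\Theta:C\setminus\{o\}\to(0,\infty)$ be continuous and homogeneous of degree $-q$. For Borel sets $\omega\subset\oO$ put
$$\oV_K^\Theta(\omega)=\int_{\bigcup\{[o,y]\,:\,y\in\nu_K^{-1}(\omega)\}}\Theta\,\D\Ha^n .$$
The restriction $V_K^\Theta$ of this measure to $\Omega$ is the weighted cone-volume measure of $K$. For $\Theta=1$ it is the ordinary cone-volume measure, and for $\Theta=\|\cdot\|^{-q}$ it is a multiple of the dual curvature measure of index $n-q$. We call a Borel measure $\varphi$ on $\Omega$ {\em realizable} if $\varphi=V_K^\Theta$ for some $K\in ps(C)$.

Our starting point is the main theorem of Schneider \cite{Sch24b}: for $n-1<q<n$, a measure is realizable if and only if it is finite. Finite measures were also realized for $\Theta=1$ in \cite{Sch18}, with uniqueness among sets of finite covolume in \cite{YYZ22}, and for $\Theta=\|\cdot\|^{-q}$, $q<n$, by Li, Ye and Zhu \cite{LYZ24}. Further existence, uniqueness and continuity results for finite measures are in \cite{AYY24, AYZ26, WXZZ24}.

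Less is known about infinite measures. Necessary growth conditions were found in \cite{Sch21, Sch24b}. Sufficient conditions for surface area measures, or for related Monge--Amp\`ere equations, appear in \cite{CW95, Le26, Sch24a}. The Minkowski problems for infinite surface area and cone-volume measures are stated as open in \cite{Sch24b}. Semenov and Zhao \cite{SZ24} characterized the surface area measures of $C$-asymptotic sets in the plane, and showed that the power-type analogues of their condition fail in higher dimensions. Here $K$ is $C$-asymptotic if its support function vanishes on $\partial\Omega$; see \cite{SZ24} for the equivalence with the geometric definition. For $n\ge3$ we know of no earlier characterization in a case where infinite measures occur.

We treat all $q<n$. The first theorem strengthens Schneider's theorem in its own range. Convergence of pseudo-cones means pointwise convergence of their radial functions.

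\begin{theorem}\label{T1}
Let $n-1<q<n$. The map $K\mapsto\oV_K^\Theta$ is a bijection from $ps(C)$ onto the set of nonzero finite Borel measures on $\oO$, and it is continuous in both directions with respect to weak convergence. In particular, for finite $\varphi$ the solutions of $V_K^\Theta=\varphi$ correspond bijectively to the finite Borel measures $\beta$ on $\partial\Omega$ with $\varphi+\beta\ne0$.
\end{theorem}

For nonempty compact $\omega\subset\oO$ we define
$$\delta_\omega(v)=\min_{u\in\omega}|\langle u,v\rangle|,\qquad \capq(\omega)=\int_{\Omega_C}\delta_\omega(v)^{q-n}\,\D v,$$
where $\D v$ is spherical Lebesgue measure. Let $F_\varphi(r)$ be the supremum of $\varphi(\omega)$ over the compact sets $\omega\subset\Omega$ with $\capq(\omega)\le r$, or zero if there is no such set.

\begin{theorem}\label{T2}
{\rm (a)} For $n-1\le q<n$, a Borel measure $\varphi$ on $\Omega$ is realizable if and only if there is a constant $A$ with
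\begin{equation}\label{cap}
\varphi(\omega)\le A\,\capq(\omega)\quad\mbox{for all nonempty compact }\omega\subset\Omega.
\end{equation}
{\rm (b)} For $q<n-1$, condition \eqref{cap} is necessary, and the following is sufficient:
\begin{equation}\label{dini}
\int_1^\infty\left(\frac{F_\varphi(r)}{r}\right)^{\frac1{n-1-q}}\frac{\D r}{r}<\infty.
\end{equation}
\end{theorem}

For $q>n-1$, condition \eqref{cap} just says that $\varphi$ is finite. For $q=n-1$ it admits infinite measures, and for $q<n-1$ it is in general not sufficient (Example 1). For $n=3$ and $q=0$, realizability is decided neither by the growth of $\varphi$ towards $\partial\Omega$ nor by the order of magnitude of capacities (Example 2). We therefore introduce a finer quantity.

A {\em splitting} $X$ of a vector $x\in\inn C^\circ$ is a representation
$$x=x_1+\dots+x_n-t\vv,\qquad x_i\in\inn C^\circ,\quad t\ge0.$$
It is {\em plain} if $t=0$. Its {\em core} $\omega(X)\subset\Omega$ is the set of directions of the vectors $\lambda_1x_1+\dots+\lambda_nx_n-\lambda_0t\vv$ with $\lambda_0,\dots,\lambda_n\in[1,2]$. For a locally finite measure $\varphi$ on $\Omega$ and $m\ge0$ we put, with $0^0=1$,
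$$w_\varphi^m(X)=\left(\frac{t^m\,|\det(x_1,\dots,x_n)|\,\varphi(\omega(X))}{\|x\|}\right)^{\frac1{n-1+m}}.$$

\begin{definition}\label{D1}
A move replaces one vector in a finite list by $n$ vectors and has a gain. The potential at $x\in\inn C^\circ$ is the supremum of the total gain over all finite, possibly empty, sequences of moves that start from the list $(x)$. We use two sets of moves.

{\rm (a)} For the potential $W_\varphi^m$, a vector $x$ may be replaced by $x_1,\dots,x_n$, with gain $w_\varphi^m(X)$, where $X$ is any splitting of $x$ (plain if $m=0$).

{\rm (b)} Let $\Phi=(\varphi_k)_{k\ge1}$ be a sequence of locally finite measures on $\Omega$. For the potential $U_\Phi^q$, a vector $x$ with a plain splitting $X$ may always be replaced by $x_1,\dots,x_n$, with gain zero. If $x/\|x\|\in{\rm supp}\,\varphi_k$, it may also be replaced by $x_1-t_1\vv,\dots,x_n-t_n\vv$, for any $t_i\ge0$, with gain
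$$2^{kq/(n-1)}\,w_{\varphi_k}^0(X)-2^k(t_1+\dots+t_n).$$
\end{definition}

\begin{theorem}\label{T3}
Let $\varphi$ be a locally finite Borel measure on $\Omega$.

{\rm (a)} For $q\le0$, it is realizable if and only if $W_\varphi^{-q}(-\vv)<\infty$.

{\rm (b)} For $0<q<n-1$, it is realizable if and only if $\varphi=\sum_{k\ge1}\varphi_k$ for a sequence $\Phi=(\varphi_k)$ with $U_\Phi^q(-\vv)<\infty$.
\end{theorem}

Local finiteness is necessary, by \eqref{cap}. Part (a) with $q=0$ settles the Minkowski problem for ordinary cone-volume measures of pseudo-cones. The same potential settles the problem for surface area measures, including the asymptotic version, which goes back to Aleksandrov (see \cite{SZ24}).

\begin{theorem}\label{T4}
For a nonzero locally finite Borel measure $\varphi$ on $\Omega$, the following are equivalent:

{\rm (i)} $\varphi$ is the surface area measure of a $C$-pseudo-cone;

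{\rm (ii)} $\varphi$ is the cone-volume measure of a $C$-pseudo-cone;

{\rm (iii)} $W_\varphi^0(-\vv)<\infty$.

\noindent Moreover, $\varphi$ is the surface area measure of a $C$-asymptotic set if and only if $W_\varphi^0(u)\to0$ as $u\in\Omega$ approaches $\partial\Omega$.
\end{theorem}

The potentials involve only determinants and values of the given measures, but they can be hard to evaluate. Theorem \ref{T3}(b) is the least explicit of our criteria, since a decomposition has to be found. For $q\le n-1$ we show that a largest solution exists, but we do not classify all solutions.

Several ideas are borrowed. Schneider \cite{Sch26} worked on the closed set $\oO$ and proved existence there for dual curvature measures of negative index. Our comparison lemma is a form of Aleksandrov's uniqueness argument; compare \cite{Zha17}. The exhaustion by compact sets follows \cite{Sch18}, and the proof of Theorem \ref{T2} adapts Ko{\l}odziej's capacity iteration \cite{Kol98}. The potentials are modeled on Wolff potentials \cite{KM94, Lab02} and on the representation of Monge--Amp\`ere solutions by stochastic control \cite{Gav77}. The covering lemma uses the technique of Macbeath regions \cite{BL88, ELR70}.

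After the preliminaries, Section \ref{sec3} establishes general properties of the measures and proves Theorem \ref{T1}. Theorem \ref{T2} is proved in Section \ref{sec4}, and Theorems \ref{T3} and \ref{T4} in Sections \ref{sec5} and \ref{sec6}. The last section contains the examples.

\section{Preliminaries}\label{sec2}

We put $d=n-1$ and $p=n-q>0$. The letter $c$ denotes positive constants that may change from line to line, and $\asymp$ means equality up to such factors. We write $|\cdot|$ for Lebesgue measure in $\R^d$ and $B^d$ for the unit ball. The zero measure is realized by $C+\vv$ and satisfies all the conditions of Theorems \ref{T2} and \ref{T3}, so we assume $\varphi\ne0$.

For $K\in ps(C)$, let $b(K)$ be its distance from $o$, let $h_K$ be its support function on $C^\circ$, and put $\oh_K=-h_K\ge0$. The function $\oh_K$ is concave and upper semicontinuous. The radial function $\varrho_K(v)=\min\{r:rv\in K\}$, $v\in\Omega_C$, satisfies
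\begin{equation}\label{rad}
\varrho_K(v)=\max_{u\in\oO}\frac{\oh_K(u)}{|\langle u,v\rangle|},
\end{equation}
and the maximizers are the outer unit normals at $\varrho_K(v)v$. For almost all $v$ there is only one, denoted by $\alpha_K(v)$. Polar coordinates give
\begin{equation}\label{V}
\oV_K^\Theta(\omega)=\frac1p\int_{\alpha_K^{-1}(\omega)}\Theta\,\varrho_K^p\,\D v=\frac1p\int_{\nu_K^{-1}(\omega)}(\oh_K\circ\nu_K)\,\Theta\,\D\Ha^{n-1};
\end{equation}
the computation in \cite[Lem.~4]{Sch24b} needs only $q<n$. This measure is homogeneous of degree $p$ in $K$. On unit vectors, $\oh_K\le b(K)\le\varrho_K$. Hence, for compact $\omega$, we have $\varrho_K\le b(K)/\delta_\omega$ on $\alpha_K^{-1}(\omega)$, and
\begin{equation}\label{nec}
\oV_K^\Theta(\omega)\le c\,b(K)^p\,\capq(\omega),\qquad \oV_K^\Theta(\oO)\ge c\,b(K)^p.
\end{equation}
Thus \eqref{cap} is necessary for every $q<n$.

We choose coordinates $\R^n=\R^d\times\R$ with $\vv=(o,1)$. The set $D=\{x\in\R^d:(x,-1)\in\inn C^\circ\}$ is open and convex, and $o\in D\subset RB^d$ for some $R$. Its polar body is $D^\circ=\{y:(y,1)\in C\}$. The map $\pi(x)=(x,-1)/\|(x,-1)\|$ identifies $\overline D$ with $\oO$. We parametrize $\Omega_C$ by the directions of $(y,1)$, where $y=(1-s)\theta$, $\theta\in\partial D^\circ$, $0<s\le1$. Then $\D v\asymp(1-s)^{d-1}\,\D s\,\sigma(\D\theta)$ with a probability measure $\sigma$. For compact $E\subset\overline D$, with support function $h_E$, this gives
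\begin{equation}\label{capE}
\capq(\pi E)\asymp\int_{\partial D^\circ}\int_0^1\big(1-(1-s)h_E(\theta)\big)^{-p}(1-s)^{d-1}\,\D s\,\sigma(\D\theta).
\end{equation}
Since $h_{\overline D}=1$ on $\partial D^\circ$, we have $\capq(\oO)<\infty$ if and only if $p<1$.

The formula $g_K(x)=h_K(x,-1)$ defines a bijection between $ps(C)$ and the bounded negative convex functions on $D$. The set $K$ is the epigraph of the Legendre transform $g_K^*$, which is $R$-Lipschitz. The points of $K$ with normal $\pi(x)$, $x\in D$, are the points $(y,g_K^*(y))$ with $y$ in the subdifferential $\partial g_K(x)$. With the Monge--Amp\`ere measure $\MA g(E)=|\partial g(E)|$, it follows that
\begin{equation}\label{S}
S_{n-1}(K,\pi E)=\int_E\sqrt{1+\|x\|^2}\,\D\MA g_K .
\end{equation}
If $g_K\le-1$, then $1\le g_K^*(y)\le c(1+\|y\|)$, and \eqref{V} gives
\begin{equation}\label{VE}
V_K^\Theta(\pi E)\asymp\int_{\partial g_K(E)}(1+\|y\|)^{-q}\,\D y,
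\end{equation}
with constants that depend on $K$ but not on the Borel set $E\subset D$.

\section{Comparison, existence and the proof of Theorem \ref{T1}}\label{sec3}

The first assertion below corresponds to the selection theorem of \cite{Sch24a}.

\begin{lemma}\label{L1}
If $b(K_j)$ is bounded and bounded away from zero, then $(K_j)$ has a convergent subsequence. If $K_j\to K$, then $V_{K_j}^\Theta\to V_K^\Theta$ vaguely on $\Omega$. If in addition $\varrho_{K_j}\le c/\delta_\varpi$ for all $j$, where $\capq(\varpi)<\infty$, then $\oV_{K_j}^\Theta\to\oV_K^\Theta$ weakly on $\oO$.
\end{lemma}

\begin{proof}
The function $\gamma_K(rv)=r/\varrho_K(v)$ on $\inn C$ is positive, concave and homogeneous of degree one. Conversely, every such function $\gamma$ belongs to the pseudo-cone ${\rm cl}\{\gamma\ge1\}$. On $\Omega_C$ we have $\delta_{\oO}/b(K)\le\gamma_K\le1/b(K)$, so the first assertion follows from the selection theorem for concave functions \cite[Thm.~10.9]{Roc70}.

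If $K_j\to K$, then $\nabla\gamma_{K_j}\to\nabla\gamma_K$ almost everywhere \cite[Thm.~24.5]{Roc70}, and hence $\alpha_{K_j}\to\alpha_K$ almost everywhere. Also, $b(K_j)\le\varrho_{K_j}(\vv)$ is bounded. For continuous $f$,
$$\int f\,\D\oV_{K_j}^\Theta=\frac1p\int_{\Omega_C}(f\circ\alpha_{K_j})\,\Theta\,\varrho_{K_j}^p\,\D v.$$
If $f$ has compact support $\omega\subset\Omega$, the integrand is dominated by the bounded function $c\,\delta_\omega^{-p}$. Under the additional hypothesis it is dominated by $c\,\delta_\varpi^{-p}$ for every $f$. Dominated convergence gives both assertions.
\end{proof}

\begin{lemma}\label{L2}
If $\oV_K^\Theta$ is finite and $\oV_K^\Theta\le\oV_L^\Theta$, then $L\subset K$.
\end{lemma}

\begin{proof}
Suppose that the open set $N=\{\varrho_K>\varrho_L\}$ is not empty, and put $\omega=\{u\in\oO:\oh_K(u)>\oh_L(u)\}$. If $u=\alpha_L(v)\in\omega$, then by \eqref{rad}
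$$\varrho_L(v)|\langle u,v\rangle|=\oh_L(u)<\oh_K(u)\le\varrho_K(v)|\langle u,v\rangle|,$$
so $v\in N$. If $v\in N$ and $u=\alpha_K(v)$, then $\oh_K(u)>\varrho_L(v)|\langle u,v\rangle|\ge\oh_L(u)$, so $u\in\omega$. Therefore
$$p\,\oV_L^\Theta(\omega)\le\int_N\Theta\varrho_L^p\,\D v<\int_N\Theta\varrho_K^p\,\D v\le p\,\oV_K^\Theta(\omega)<\infty,$$
a contradiction.
\end{proof}

\begin{lemma}\label{L3}
Let $\varpi\subset\oO$ be compact with $\capq(\varpi)<\infty$. Every nonzero finite measure $\varphi$ concentrated on $\varpi$ equals $\oV_K^\Theta$ for exactly one $K\in ps(C)$, and $\varrho_K\le b(K)/\delta_\varpi$.
\end{lemma}

\begin{proof}
Uniqueness follows from Lemma \ref{L2}. The bound on $\varrho_K$ holds almost everywhere by \eqref{rad}, and then everywhere by continuity.

For existence, let $\varphi$ first consist of masses $a_i>0$ at distinct points $u_1,\dots,u_N\in\varpi$. For $t\in\R^N$, let $K(t)$ have the radial function $\max_i e^{t_i}/|\langle u_i,v\rangle|$, and put
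$$J(t)=\frac1{p^2}\int_{\Omega_C}\Theta\,\varrho_{K(t)}^p\,\D v-\sum_i a_it_i.$$
The integral is finite and at least $c\exp(p\max_it_i)$, so $J$ is coercive and attains a minimum. For fixed $t$, the maximizing index is unique for all $v$ outside finitely many hyperplanes. Dominated convergence therefore gives $\partial J/\partial t_i=\oV_{K(t)}^\Theta(\{u_i\})-a_i$, and the minimizer yields a solution.

In general, we approximate $\varphi$ weakly by finitely supported measures on $\varpi$ of the same total mass, with solutions $K_j$. By \eqref{nec}, $b(K_j)^p\asymp\varphi(\varpi)$. Now Lemma \ref{L1} applies.
\end{proof}

\noindent{\em Proof of Theorem} \ref{T1}. Here $\capq(\oO)<\infty$. By \eqref{nec}, the total mass of $\oV_K^\Theta$ is comparable to $b(K)^p$. Lemma \ref{L3} with $\varpi=\oO$ gives bijectivity, and Lemma \ref{L1} gives continuity. If $\oV_{K_j}^\Theta\to\oV_K^\Theta$ weakly, then $b(K_j)$ is bounded and bounded away from zero. So every subsequence of $(K_j)$ has a convergent subsequence, whose limit is $K$ by continuity and injectivity. \hfill$\Box$

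\vspace{2mm}

Now let $q<n$ be arbitrary and let $\varphi$ be locally finite on $\Omega$. Choose compact sets $\omega_j\subset\inn\omega_{j+1}$ with union $\Omega$ and $\varphi(\omega_1)>0$. Let $K_j$ be the solution, given by Lemma \ref{L3}, for the restriction of $\varphi$ to $\omega_j$. Its radial function is bounded, so $h_{K_j}=0$ on $\partial\Omega$.

\begin{lemma}\label{L4}
Each of the following conditions implies that $\varphi$ is realizable:

{\rm (i)} $\sup_j b(K_j)<\infty$;

{\rm (ii)} $\varphi\le c\,V_L^\Theta$ for some $L\in ps(C)$;

{\rm (iii)} $\varphi(\pi E)\le c\int_{\partial g(E)}(1+\|y\|)^{-q}\,\D y$ for some bounded convex function $g$ on $D$ and all Borel sets $E\subset D$.

\noindent If $\varphi$ is realizable, then one solution contains all others.
\end{lemma}

\begin{proof}
By Lemma \ref{L2}, $K_j\subset K_1$ and so $b(K_j)\ge b(K_1)$. Under (i), Lemma \ref{L1} yields a limit $K$ of a subsequence, and $V_K^\Theta=\varphi$. Under (ii), we may dilate $L$ so that $c=1$. Then $L\subset K_j$ for all $j$ by Lemma \ref{L2}, which gives (i) and $L\subset K$. This also proves the last assertion. Finally, (iii) implies (ii) by \eqref{VE}, after subtracting a constant from $g$.
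\end{proof}

By (ii), realizability depends only on $q$ and not on the particular weight.

\section{Proof of Theorem \ref{T2}}\label{sec4}

Necessity is contained in \eqref{nec}. If $p<1$, then \eqref{cap} makes $\varphi$ finite, and Theorem \ref{T1} applies. So assume that $p=1$ and \eqref{cap} holds, or that $p>1$ and \eqref{dini} holds. Then $F=F_\varphi$ is finite and nondecreasing, and $\varphi$ is locally finite.

Put $f=-g_{K_j}$. Since $f(o)=\min\{\langle y,\vv\rangle:y\in K_j\}\ge c\,b(K_j)$, it suffices by Lemma \ref{L4} to bound $f(o)$. All constants below are independent of $j$.

For $0<t\le f(o)$, the set $E_t=\{f\ge t\}$ is a compact subset of $D$ containing $o$. Put $\varepsilon_t(\theta)=1-h_{E_t}(\theta)\in(0,1]$ and
$$\kappa(t)=\int\varepsilon_t^{1-p}\,\D\sigma\quad(p>1),\qquad \kappa(t)=\int(1-\log\varepsilon_t)\,\D\sigma\quad(p=1).$$
The function $\kappa$ is finite, nonincreasing and at least $1$. We have
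$$1-(1-s)h_{E_t}=s+(1-s)\varepsilon_t\ge\max\{s,\varepsilon_t\},$$
so \eqref{capE} gives $\capq(\pi E_t)\le c_1\kappa(t)$.

Let $0<\eta\le1$ and $t'=(1+\eta)t\le f(o)$. Consider $y=(1-s)\theta$ with
\begin{equation}\label{reg}
\eta s>(1-s)\varepsilon_{t'}(\theta),
\end{equation}
and define $r$ by $r(y,1)\in\partial K_j$. By \eqref{rad},
$$r=\max_{x\in\overline D}\frac{f(x)}{1-\langle x,y\rangle}\ge\frac{t'}{s+(1-s)\varepsilon_{t'}(\theta)}>\frac ts.$$
Every maximizer $x$ satisfies $f(x)\ge rs>t$, so the normals at this point belong to $\pi E_t$. Since $V_{K_j}^\Theta\le\varphi$, formula \eqref{V} gives
$$F(c_1\kappa(t))\ge\varphi(\pi E_t)\ge c\,t^p\iint_{\eqref{reg}}s^{-p}(1-s)^{d-1}\,\D s\,\sigma(\D\theta).$$
The region \eqref{reg} includes all $s$ with $\varepsilon_{t'}(\theta)/\eta<s<1/2$. Hence
\begin{equation}\label{key}
F(c_1\kappa(t))\ge\begin{cases}c_2t^p\big(\eta^{p-1}\kappa(t')-2^{p-1}\big),&p>1,\\ c_2t\big(\kappa(t')-2+\log\eta\big),&p=1.\end{cases}
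\end{equation}
For $\eta=1$ it includes all $s>1/2$, so that
\begin{equation}\label{key2}
F(c_1\kappa(t))\ge c_3t^p\quad\mbox{if }2t\le f(o).
\end{equation}

Put $t_0=1$ if $p>1$, and $t_0=4Ac_1/c_2$ if $p=1$. The sets
$$T_k=\{t\in[t_0,f(o)]:2^k\le\kappa(t)<2^{k+1}\}$$
are intervals. If $t$ and $(1+\eta)t$ lie in $T_k$, with $0<\eta\le1$, then \eqref{key} gives $\eta\le\eta_k$, where
$$\eta_k=\left(\frac{2^{p-1}+F(c_12^{k+1})/c_2}{2^k}\right)^{\frac1{p-1}}\quad(p>1),\qquad \eta_k=\exp(2-2^{k-1})\quad(p=1).$$
In both cases $\Lambda=\sum_k\eta_k<\infty$; for $p>1$ this follows from \eqref{dini} and the monotonicity of $F$.

Choose $k_0$ with $\eta_k<1$ for $k\ge k_0$. For these $k$, the interval $\log T_k$ has length at most $\eta_k$. Consequently, $\kappa(t)<2^{k_0}$ whenever $t_0e^\Lambda<t\le f(o)$. Thus either $f(o)\le2t_0e^\Lambda$, or \eqref{key2} with $t=f(o)/2$ gives $c_3(f(o)/2)^p\le F(c_12^{k_0})$. In either case $f(o)$ is bounded independently of $j$. \hfill$\Box$

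\section{Necessity of the potential conditions}\label{sec5}

\begin{lemma}\label{L5}
Let $m\ge0$ and $K\in ps(C)$. Suppose that $\varphi(\omega)\le\int_{\nu_K^{-1}(\omega)}\|y\|^m\,\Ha^{n-1}(\D y)$ for all Borel sets $\omega\subset\Omega$. Then every splitting $X$ of a vector $x$ satisfies
$$w_\varphi^m(X)\le c_0\Big(\oh_K(x)-\sum_{i=1}^n\oh_K(x_i)\Big),$$
where $c_0$ depends only on $C$, $\vv$ and $m$. Consequently, $W_\varphi^m\le c_0\oh_K$.
\end{lemma}

\begin{proof}
Denote the bracket by $\tau$. The affine functions
$$s_0(y)=t\langle y,\vv\rangle,\qquad s_i(y)=-\langle x_i,y\rangle-\oh_K(x_i)\quad(i=1,\dots,n)$$
are nonnegative on $K$. At a point $y_0\in K$ with normal $x$, their sum is $\tau$. Thus $\tau\ge0$, and we may assume that $\det(x_1,\dots,x_n)\ne0$.

A point $y\in\nu_K^{-1}(\omega(X))$ minimizes $\sum_{i=0}^n\lambda_is_i$ on $K$, for suitable $\lambda_i\in[1,2]$. Comparison with $y_0$ gives $\sum_{i=0}^ns_i(y)\le2\tau$. Hence $t\|y\|\le c\tau$, and $y$ lies in the simplex
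$$T=\{s_1\ge0,\dots,s_n\ge0,\ s_1+\dots+s_n\le2\tau\}.$$
The facet of $T$ on which the sum equals $2\tau$ has area
$$\frac{(2\tau)^d\,\|x_1+\dots+x_n\|}{d!\,|\det(x_1,\dots,x_n)|}\le\frac{c\,\tau^d\,\|x\|}{|\det(x_1,\dots,x_n)|};$$
here we used that the norm is comparable to $-\langle\cdot\,,\vv\rangle$ on $C^\circ$. Every ray of direction $\vv$ that starts in $T$ meets this facet, and $\partial K$ is an $R$-Lipschitz graph over $\vv^\perp$. So $\Ha^{n-1}(\partial K\cap T)$ obeys a bound of the same form. Altogether,
$$t^m\,|\det(x_1,\dots,x_n)|\,\varphi(\omega(X))\le c\,\tau^{d+m}\|x\|,$$
which is the first assertion. Along a sequence of moves the brackets telescope, and $\oh_K\ge0$. This gives the second.
\end{proof}

Let $q=-m\le0$ and $\varphi=V_K^\Theta$. By \eqref{V} and $\oh_K\le b(K)$, a positive multiple of $\varphi$ satisfies the hypothesis of Lemma \ref{L5}. This proves necessity in Theorem \ref{T3}(a).

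Now let $0<q<n-1$, so that $p>1$, and let $\varphi=V_L^\Theta$. Put $K=\Lambda L$, with $\Lambda$ so large that $\langle y,\vv\rangle>1$ on $K$. For $k\ge1$ let
$$N_k=\{y\in\partial K:2^{k-1}<\langle y,\vv\rangle\le2^k\},\qquad \varphi_k(\omega)=\frac1{p\Lambda^p}\int_{N_k\cap\nu_K^{-1}(\omega)}(\oh_K\circ\nu_K)\,\Theta\,\D\Ha^{n-1}.$$
Then $\sum_k\varphi_k=\varphi$. If $\varphi_k\ne0$, consider the pseudo-cone
$$Z_k=\{y\in K:\langle y,\vv\rangle\le2^k\}+C.$$
We have $N_k\subset Z_k\subset K$. Hence $\oh_{Z_k}=\oh_K$ at the normals of $K$ at points of $N_k$, and by continuity on ${\rm supp}\,\varphi_k$. Moreover,
$$2^{kq}\varphi_k\le c\,\Lambda^{1-p}S_{n-1}(Z_k,\cdot),$$
with $c$ independent of $k$ and $\Lambda$. So if $\Lambda$ is large enough, Lemma \ref{L5} gives
$$2^{kq/d}w_{\varphi_k}^0(X)\le\oh_K(x)-\sum_i\oh_{Z_k}(x_i)$$
for every $k$ and every plain splitting of a vector $x$ with direction in ${\rm supp}\,\varphi_k$. The value $\oh_{Z_k}(x_i)$ is attained at a point $y\in K$ with $\langle y,\vv\rangle\le2^k$, and thus
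$$\oh_{Z_k}(x_i)\ge\oh_K(x_i-t_i\vv)-2^kt_i.$$
It follows that the gain of each move in Definition \ref{D1}(b) is at most the decrease of the sum of $\oh_K$ over the list. For the moves with gain zero, this is the superadditivity of $\oh_K$. Hence $U_\Phi^q\le\oh_K$, which proves necessity in Theorem \ref{T3}(b).

\section{Sufficiency of the potential conditions}\label{sec6}

Each potential in Definition \ref{D1} is nonnegative and homogeneous of degree one. Its value at $x$ is at least the gain of any move from $x$ plus the sum of its values at the new vectors. The plain splitting of $x+x'$ into $x$ and $n-1$ copies of $x'/(n-1)$ shows that the potential is superadditive.

A nonnegative, homogeneous, superadditive function on $\inn C^\circ$ that is finite at one point $x_0$ is bounded on $\Omega$, because $x_0-\varepsilon u\in\inn C^\circ$ for some $\varepsilon>0$ and all $u\in\Omega$. It is then concave. We shall show that a finite potential provides the function required in Lemma \ref{L4}(iii).

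Let $g$ be a bounded function on $D$ such that $g-\varepsilon\|\cdot\|^2$ is convex for some $\varepsilon>0$. For $\tau>0$ and $x\in D$ define
\begin{align*}
M(x)&=\{z:x\pm z\in D,\ g(x+z)+g(x-z)-2g(x)\le\tau\},\\
P(x)&=\{y:g(\xi)\ge g(x)-\tau+\langle y,\xi-x\rangle\mbox{ for all }\xi\in D\},
\end{align*}
and $G(x)=1+\max\{\|y\|:y\in P(x)\}$. For compact $E\subset D$, the sets $P(E)=\bigcup_{x\in E}P(x)$ are compact and decrease to $\partial g(E)$ as $\tau\downarrow0$.

\begin{lemma}\label{L6}
Let $E\subset D$ be compact, $0<\lambda\le1$ and $m\ge0$. For all sufficiently small $\tau$ the following holds.

{\rm (i)} For $x\in E$, the set $M(x)$ is an $o$-symmetric convex body containing $\frac{\tau}{4G(x)}B^d$.

{\rm (ii)} There are finitely many points $a_j\in E$ such that the sets $a_j+\lambda M(a_j)$ cover $E$ and
$$\sum_j\frac{\tau^dG(a_j)^m}{|M(a_j)|}\le c\int_{P(E)}(1+\|y\|)^m\,\D y,$$
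where $c$ depends only on $n$, $m$ and $\lambda$.
\end{lemma}

\begin{proof}
We have $M(x)\subset\sqrt{\tau/(2\varepsilon)}\,B^d$. So for small $\tau$ and $x\in E$, the set $M(x)$ is a symmetric convex body, and its defining inequality is an equality on its boundary.

Subtracting an affine function from $g$ does not change $M(x)$ or $P(x)-P(x)$. For the next two claims we may therefore assume that $g\ge0=g(x)$. Then $g\le\tau$ on $x+M(x)$. The first claim is
\begin{equation}\label{PM}
P(x)-P(x)\supset\tfrac\tau2\,M(x)^\circ\qquad(x\in E).
\end{equation}
Let $z\in\partial M(x)$, and say $g(x+z)\ge\tau/2$. Then $g(x+rz)\ge-\tau+r\tau/2$ whenever $x+rz\in D$. By the Hahn--Banach theorem, there is $y\in P(x)$ with $\langle y,z\rangle=\tau/2$. Since also $o\in P(x)$, the support function of $P(x)-P(x)$ is at least $\tau/2$ at $\pm z$. This proves \eqref{PM}, and (i) follows by polarity.

The second claim is
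\begin{equation}\label{eng}
x'\in x+\tfrac14M(x)\quad\Longrightarrow\quad\tfrac14M(x)\subset M(x').
\end{equation}
It holds because $0\le g\le\tau/2$ on $x+\frac12M(x)$. If $x'\in x+\frac1{16}M(x)$, we can apply \eqref{eng} a second time, with $x$ and $x'$ interchanged, and obtain $\frac14M(x)\subset M(x')\subset4M(x)$.

Put $\lambda'=\lambda/17$. Choose a maximal family of points $a_j\in E$ for which the sets $a_j+\lambda'M(a_j)$ are pairwise disjoint. It is finite by (i). For $x\in E$, the set $x+\lambda'M(x)$ meets some $a_j+\lambda'M(a_j)$. Comparing both at a common point gives $M(x)\subset16M(a_j)$, and hence $x\in a_j+\lambda M(a_j)$. This is the covering property.

Write $M_j=M(a_j)$ and $P_j=P(a_j)$. Let $y_j$ be the centroid of $P_j$, and put
$$Q_j=y_j+\tfrac1{2n}(P_j-P_j).$$
Minkowski's inclusion $y_j-P_j\subset d\,(P_j-y_j)$ gives $y_j+\frac1n(P_j-P_j)\subset P_j$. With \eqref{PM} we obtain
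\begin{equation}\label{QP}
Q_j+\tfrac{\tau}{4n}M_j^\circ\subset P_j,\qquad |Q_j|\ge c\,\tau^d|M_j^\circ|\ge c\,\tau^d/|M_j|,
\end{equation}
the last step by John's theorem. Let $y^*$ be a point of maximal norm in $Q_j$. Since $P_j\subset y_j+2n(Q_j-y_j)$, all points of $P_j$ have norm at most $4n\|y^*\|$. All points of $y^*+\frac14(Q_j-y^*)\subset Q_j$ have norm at least $\|y^*\|/2$. Therefore
$$\int_{Q_j}(1+\|y\|)^m\,\D y\ge c\,\frac{\tau^dG(a_j)^m}{|M_j|}.$$

It remains to bound the overlap of the sets $Q_j\subset P(E)$. Let $y\in Q_i\cap Q_j$, $z\in M_i$ and $\xi=a_i+z$. Using $y\in P_i$ at the points $a_i-z$ and $a_j$, we get
$$g(\xi)\le g(a_i)+2\tau+\langle y,z\rangle\le g(a_j)+3\tau+\langle y,\xi-a_j\rangle.$$
On the other hand, for every $e\in\frac\tau{4n}M_j^\circ$, \eqref{QP} gives
$$g(\xi)\ge g(a_j)-\tau+\langle y+e,\xi-a_j\rangle.$$
Thus $\langle e,\xi-a_j\rangle\le4\tau$ for all such $e$, which means that $a_i+M_i\subset a_j+16nM_j$. Among the indices with $y\in Q_j$, choose $j$ with the smallest $|M_j|$. The sets $a_i+\lambda'M_i$ are disjoint, so comparison of volumes shows that $y$ lies in at most $(16n/\lambda')^d$ of the sets $Q_i$. This proves (ii).
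\end{proof}

We put $\chi(x)=\|x\|^2-R^2-1$.

\begin{lemma}\label{L7}
Let $m\ge0$, and let $U:\inn C^\circ\to[0,\infty)$ be homogeneous of degree one and superadditive. Suppose that
$$w_\varphi^m(X)\le U(x)-\sum_iU(x_i)$$
for every splitting (plain if $m=0$) of every vector $x$ with direction in ${\rm supp}\,\varphi$. Let $0<\varepsilon\le1$ and $g=-U(\cdot,-1)+\varepsilon\chi$. Then
$$\varphi(\pi E)\le c\int_{\partial g(E)}(1+\|y\|)^m\,\D y\quad\mbox{for all Borel sets }E\subset D.$$
If $m=0$, then $c$ depends only on $C$ and $\vv$.
\end{lemma}

\begin{proof}
By inner regularity, we may assume that $E$ is compact and $\pi E\subset{\rm supp}\,\varphi$. Let $\tau$ be small and $a\in E$, and write $M=M(a)$, $G=G(a)$. John's theorem provides a centered ellipsoid $\mathcal E$ with $\mathcal E\subset M\subset\sqrt d\,\mathcal E$. Inscribe in $\frac14\mathcal E$ a linear image $Z$ of a regular simplex, with vertices $z_1,\dots,z_n$. Then $\sum z_i=o$ and $\frac1{4d^{3/2}}M\subset Z\subset\frac14M$.

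Put $t=0$ if $m=0$, and $t=\tau/(16RG)$ otherwise. Then $t\le1/2$, and $ta\in\frac14M$ by Lemma \ref{L6}(i). Hence the points $\xi_i=(a+z_i)/(1-t)$ belong to $a+M\subset D$. The vectors
$$x_i=\frac{1-t}n\,(\xi_i,-1)$$
and the number $t$ form a splitting $X$ of $(a,-1)$, with $|\det(x_1,\dots,x_n)|\ge c|M|$. If $\sum\beta_i=0$ and $|\beta_i|\le1/3$, then
$$\sum_i\tfrac32(1+\beta_i)x_i-\tfrac32t\vv=\tfrac32\Big(a+\frac1n\sum_i\beta_iz_i,\,-1\Big).$$
So the core of $X$ contains $\pi(a+\frac1{3n}(Z-Z))$, and hence $\pi(a+\lambda M)$ with $\lambda=1/(12nd^{3/2})$.

To estimate the gain, define for functions $\psi$ on $D$
$$\mathcal D\psi=\frac{1-t}n\sum_i\psi(\xi_i)+t\psi(o)-\psi(a).$$
This functional vanishes on affine functions and is nonnegative on convex functions. The hypothesis therefore gives $w_\varphi^m(X)\le\mathcal Dg+tU(-\vv)$. After subtracting from $g$ a supporting affine function at $a$, the values at the $\xi_i$ are at most $\tau$, and the value at $o$ is at most $\sup|g|+RG$. Thus
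$$w_\varphi^m(X)\le\tau+ctG\le c\tau,$$
and simply $w_\varphi^0(X)\le\tau$ if $m=0$. By the definition of $w_\varphi^m$,
$$\varphi(\pi(a+\lambda M))\le\varphi(\omega(X))\le\frac{c\,\tau^{d+m}}{t^m|M|}\le\frac{c\,\tau^dG^m}{|M|}.$$
Now we sum over the covering of Lemma \ref{L6}(ii) and let $\tau\downarrow0$.
\end{proof}

\noindent{\em Proof of Theorem} \ref{T3}. Necessity was shown in Section \ref{sec5}. Sufficiency in (a) follows from Lemma \ref{L7}, with $m=-q$ and $U=W_\varphi^m$, and Lemma \ref{L4}(iii).

For (b), let $U=U_\Phi^q$ be finite. For each $k$ with $\varphi_k\ne0$ define
$$U_k(x)=\sup_{t\ge0}\big(U(x-t\vv)-2^kt\big)\ge U(x).$$
This function is homogeneous and superadditive. If $x$ has its direction in ${\rm supp}\,\varphi_k$, the moves of Definition \ref{D1}(b) give
$$U(x)\ge2^{kq/d}w_{\varphi_k}^0(X)+\sum_iU_k(x_i)$$
for every plain splitting $X$ of $x$. The choice $x_i=x/n$ shows that $U_k(x)=U(x)$ for these $x$. Hence $U_k$ is finite, and it satisfies the hypothesis of Lemma \ref{L7} with $m=0$ and the measure $2^{kq}\varphi_k$.

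Put $g=-U(\cdot,-1)+\chi$ and $g_k=-U_k(\cdot,-1)+\chi$. If $a,a'\in D$, $t>0$ and $(a'-a)/t\in D$, then superadditivity and the definition of $U_k$ give
$$U_k(a,-1)\le U_k((a',-1)-t\vv)\le U_k(a',-1)+2^kt.$$
So $g_k$ is Lipschitz with constant $c_12^k$, where $c_1$ is independent of $k$. Further, $g_k\le g$, with equality on $\pi^{-1}({\rm supp}\,\varphi_k)$. At points $a$ of this set we thus have $\partial g_k(a)\subset\partial g(a)\cap c_12^kB^d$. By Lemma \ref{L7}, and since $q>0$,
$$\varphi(\pi E)=\sum_k\varphi_k(\pi E)\le c\sum_k2^{-kq}\,\big|\partial g(E)\cap c_12^kB^d\big|\le c\int_{\partial g(E)}(1+\|y\|)^{-q}\,\D y.$$
Lemma \ref{L4}(iii) completes the proof. \hfill$\Box$

\vspace{2mm}

\noindent{\em Proof of Theorem} \ref{T4}. Conditions (ii) and (iii) are equivalent by Theorem \ref{T3}(a). If $\varphi=S_{n-1}(K,\cdot)$, then $W_\varphi^0\le c_0\oh_K$ by Lemma \ref{L5}. This gives (iii). If $K$ is $C$-asymptotic, it also gives $W_\varphi^0\to0$ at $\partial\Omega$, because $\oh_K$ is upper semicontinuous.

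For the converse we use three standard facts \cite[Chap.~2]{Fig17}. First, a finite measure on a bounded open convex set is the Monge--Amp\`ere measure of a convex function that is continuous on the closure and zero on the boundary. Second, if two convex functions are continuous on the closure and $\MA g\le\MA g'$, then $g-g'$ attains its minimum on the boundary. Third, $\MA$ is vaguely continuous under locally uniform convergence.

Assume (iii), and define $\mu$ on $D$ by $\varphi(\pi E)=\int_E\sqrt{1+\|x\|^2}\,\D\mu$. By Lemma \ref{L7}, there is a constant $c$, independent of $\varepsilon$, such that the negative convex function
$$\tilde g_\varepsilon=c\big(-W_\varphi^0(\cdot,-1)+\varepsilon\chi\big)$$
satisfies $\MA\tilde g_\varepsilon\ge\mu$. Let $g_j$ vanish on $\partial D$ and have the restriction of $\mu$ to $\pi^{-1}\omega_j$ as its Monge--Amp\`ere measure. Comparison on $rD$, with $r\uparrow1$, gives $g_j\ge\tilde g_\varepsilon$. Letting $\varepsilon\downarrow0$, we obtain
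$$-c\,W_\varphi^0(\cdot,-1)\le g_j\le0.$$
A subsequence converges locally uniformly to a convex function $g$ with the same bounds and $\MA g=\mu$. As $\mu\ne0$, the function $g$ is negative. So $g=g_K$ for some $K\in ps(C)$, and $S_{n-1}(K,\cdot)=\varphi$ by \eqref{S}.

Finally, if $W_\varphi^0\to0$ at $\partial\Omega$, then $W_\varphi^0$ is finite somewhere, so (iii) holds. The set $K$ just constructed satisfies $\oh_K\le c\,W_\varphi^0$ on $\Omega$. The boundary values of $h_K$ are its limits along segments from the interior, so $K$ is $C$-asymptotic. \hfill$\Box$

\section{Two examples}\label{sec7}

In both examples $C$ is a circular cone, with $D=\inn B^d$.

\vspace{2mm}

\noindent{\bf Example 1.} Let $p\ge1$. Let $\sigma_k$ be the uniform probability measure on the sphere of radius $1-2^{-k}$ in $D$, and let $\varphi$ be the image under $\pi$ of $\sum_{k\ge1}2^{k(p-1)}\sigma_k$. If a compact set $E$ contains $(1-2^{-k})\theta$, then the inner integral in \eqref{capE} is at least
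$$c\int_0^{1/2}(s+2^{-k})^{-p}\,\D s\ge c\sum_{i=1}^k2^{i(p-1)}.$$
Integration over $\theta$ shows that \eqref{cap} holds. For $q=n-1$, the infinite measure $\varphi$ is therefore realizable.

For $q<n-1$ it is not. Otherwise, for $\Theta=\|\cdot\|^{-q}$, the largest solution $K$ would be rotationally symmetric, so $g_K(x)=\gamma(\|x\|)$ with $\gamma$ convex, nondecreasing and bounded. The numbers $G_k=1+\gamma'_+(1-2^{-k})$ then satisfy $\sum2^{-k}G_k<\infty$. The boundary points whose normals belong to the $k$th sphere have norm at most $cG_k$, and $\varrho_K\le c/s$ in the coordinates of Section \ref{sec2}. By \eqref{V},
$$2^{k(p-1)}\le c\int_0^1\min\{G_k,1/s\}^p\,\D s\le c\,G_k^{p-1}.$$
Thus $G_k\ge c\,2^k$, a contradiction. So the range of $q$ in Theorem \ref{T2}(a) cannot be enlarged.

\vspace{2mm}

\noindent{\bf Example 2.} Let $n=3$ and $\Theta=1$. For $k\ge4$, let $a_k$ and $a_k'$ be the points of $D$ with norm $1-4^{-k}$ and polar angles $0$ and $8\cdot2^{-k}$, respectively. Let $\varphi$ and $\varphi'$ have the masses $8^k$ at $\pi(a_k)$ and at $\pi(a_k')$, respectively. Corresponding atoms have the same distance from $\partial\Omega$. For $x,y\in D$ with $\|x\|\ge1/2$ we have
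$$1-\langle x,y\rangle\asymp(1-\|x\|)+(1-\|y\|)+\angle(x,y)^2.$$
Hence $1-\langle a_k,y\rangle\asymp1-\langle a_k',y\rangle$, and corresponding finite sets of atoms have uniformly comparable capacities.

The measure $\varphi$ is not realizable. Otherwise, some bounded convex function $g$ satisfies $|\partial g(a_k)|\ge c\,8^k$ for all $k$. The vertical chord of $D$ through $a_k$ has half-length at least $2^{-k}$, so $|y_2|\le c\,2^k$ for $y\in\partial g(a_k)$. The derivative of $g(\cdot,0)$ must therefore jump by at least $c\,4^k$ at $1-4^{-k}$, for every $k$. This makes $g$ unbounded.

The measure $\varphi'$ is realizable. To see this, let $g$ be the Legendre transform of
$$\psi(y)=\max\Big\{\|y\|,\ 1+\sup_k\langle a_k',y\rangle\Big\}.$$
Then $-1\le g\le0$ on $D$. Suppose that $\|y\|\le4^k/2$ and $\angle(y,a_k')\le2^{-k}$. Then $\langle a_k',y\rangle\ge(1-2\cdot4^{-k})\|y\|$. For $j\ne k$ we have $\angle(y,a_j')\ge3\cdot2^{-k}$, and so $\langle a_j',y\rangle\le(1-4\cdot4^{-k})\|y\|$. Hence $\psi(y)=1+\langle a_k',y\rangle$, which gives $y\in\partial g(a_k')$. These points $y$ fill a sector of area $8^k/4$, and Lemma \ref{L4}(iii) applies.

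\end{document}
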